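\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\sS{{\mathsf{S}}}
\newcommand\sF{{\mathsf{F}}}
\newcommand\cB{{\mathcal{B}}}
\newcommand\cP{{\mathcal{P}}}
\newcommand\cR{{\mathcal{R}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\fg{{\mathfrak{g}}}
\newcommand\jap[1]{\langle #1\rangle}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Breaking of small waves]
{Wave breaking from arbitrarily small smooth data for a class of nonlinear dispersive wave equations}
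\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the generalized hyperelastic rod equation
$u_t-u_{txx}+[f(u)]_x-[f(u)]_{xxx}+\bigl[g(u)+\frac{f''(u)}{2}u_x^2\bigr]_x=0$
in the presence of linear dispersion, $g'(0)\ne0$. In the Camassa--Holm case, small smooth solutions are global.
We show that this fails for a large class of $f$ and $g$. Under explicit conditions on their Taylor coefficients,
there are smooth compactly supported data on the real line, \emph{arbitrarily small in every Sobolev space}, that break in finite time.
The result applies to Dai's rod equation with $|\gamma|>\sqrt3$ and to the Constantin--Lannes equation for water waves of moderate amplitude.
We also prove that small smooth periodic solutions of the rod equation are global, for every period, if and only if
$\gamma=0$ or $\gamma=1$. On the line, the singularity is produced by the Stokes drift of an almost standing envelope soliton.
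\end{abstract}

\maketitle

\section{Introduction}

Nonlinearity steepens a wave and dispersion spreads it. For the KdV equation the second effect is always strong enough to keep
the wave smooth. The equation of Camassa and Holm~\cite{CH93},
\begin{equation}
\label{CH}
u_t-u_{txx}+\kappa u_x+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation}
owes much of its importance in shallow water theory to the fact that both outcomes occur. Steep waves break~\cite{CEActa}.
On the other hand, the solution is global when $u_0-u_0''+\kappa/2$ does not change sign~\cite{CEPisa, McK04}.
If $\kappa\ne0$, this covers all smooth data that are small in $C^2$.

Equation~\eqref{CH} is the case $\gamma=1$ of
\begin{equation}
\label{rod}
u_t-u_{txx}+\kappa u_x+3uu_x=\gamma(2u_xu_{xx}+uu_{xxx}).
\end{equation}
With $\kappa=0$ this is Dai's model~\cite{Dai98} for the radial stretch of a hyperelastic rod. The parameter $\gamma$ depends on the
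material, and the values listed in~\cite{DH00} lie between about $-29.5$ and $3.4$. The linear term appears when one looks
at waves on a uniformly stretched rod: in a moving frame, perturbations of the constant state $\bar u$ solve~\eqref{rod} with
$\kappa=(3-\gamma)\bar u$. The case $\gamma=0$ is the BBM equation~\cite{BBM72}, whose solutions are all global.

For $\gamma\notin\{0,1\}$ our knowledge of~\eqref{rod} is one-sided.
\begin{itemize}
\item[-] There are many sufficient conditions for wave breaking. The earlier ones compare the slope of the datum with its energy~\cite{CS00, TYZ14}.
Brandolese~\cite{Bra14} and Brandolese and Cortez~\cite{BC14a, BC14b} found conditions that involve a single point.
See~\cite{CYY26, Yang25} for recent refinements.
\item[-] Norm inflation and ill-posedness occur for data that are small in Sobolev spaces of low regularity~\cite{Geba26, LY26}.
\item[-] Apart from travelling waves, very few global strong solutions are known. The lack of any general condition for global
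existence is pointed out in each of~\cite{Bra14, BC14a, BC14b}.
\end{itemize}

The first condition to try is smallness. When $\kappa=0$ it is ruled out by the scaling $u\mapsto\epsilon u(\epsilon t,x)$.
When $\kappa\ne0$ it is very plausible: the energy is conserved, linear waves disperse, and the answer is positive for $\gamma=0$ and
$\gamma=1$. The purpose of this paper is to prove that the answer is nevertheless negative. On suitable circles it is negative for
every $\gamma\notin\{0,1\}$. For $|\gamma|>\sqrt3$ it is negative even on the real line, for compactly supported data.

\section{Small data blowup for the generalized hyper-elastic rod equation}

We work with the generalized rod equation of~\cite{HR07}, in its non-local form
\begin{equation}
\label{genrod}
\begin{cases}
u_t+f'(u)u_x+\partial_xp*\bigl[g(u)+\frac{f''(u)}{2}u_x^2\bigr]=0,\\
u(0,x)=u_0(x),
\end{cases}
\qquad p(x)=\tfrac12e^{-|x|},
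\end{equation}
where $f,g\in C^\infty(\R)$. Equation~\eqref{rod} corresponds to $f(u)=\frac\gamma2u^2$ and $g(u)=\kappa u+\frac{3-\gamma}{2}u^2$.
We shall use the following facts, which hold on the line and, with the same proofs, on a circle.

\begin{theorem}[See \cite{TYZ14} and \cite{BC14a}]
\label{th:lwp}
Let $u_0\in H^s$, $s>3/2$. Problem~\eqref{genrod} has a unique maximal solution $u\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})$,
and $\|u(t)\|_{H^1}$ is constant. The time $T^*$ does not depend on $s$ and is a lower semicontinuous function of $u_0\in H^s$.
If $\inf f''>0$ and $T^*<\infty$, then $u_x$ is unbounded from below as $t\to T^*$.
\end{theorem}

From now on we set
\[
\kappa=g'(0),\qquad \gamma=f''(0),\qquad\text{and we assume}\quad \kappa\gamma\ne0 .
\]
For data of small amplitude, the blowup criteria of~\cite{BC14a, TYZ14, Yang25} then require at least
$\|u_0'\|_\infty^2\gtrsim\|u_0\|_\infty$. As $\|u_0'\|_\infty^2\le2\|u_0\|_\infty\|u_0''\|_\infty$, they are never satisfied near the origin of $C^2$.

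\subsection*{Main results}
Our results depend on two numbers,
\begin{equation}
\label{SF}
\begin{split}
\sS&=\gamma\bigl(2\gamma-g''(0)\bigr)+\kappa f'''(0),\\
\sF&=2\gamma^2-\tfrac23\bigl(\gamma+g''(0)\bigr)^2+\tfrac\kappa2\bigl(3f'''(0)+g'''(0)\bigr).
\end{split}
\end{equation}
The first one measures the mean drift of the characteristics under a wave packet with zero group velocity.
The second one is positive when such a packet is self-focusing.

\begin{theorem}
\label{th:line}
Assume that $\kappa\gamma\ne0$, $\sS\ne0$ and $\sF>0$. Let $s>3/2$. For all small $\epsilon>0$, the ball
$\{\|u_0\|_{H^s(\R)}<\epsilon\}$ contains a nonempty open subset of $H^s(\R)$ on which
\[
T^*\le C\epsilon^{-6}\log(1/\epsilon),\qquad C=C(f,g,s).
\]
In particular, there is a sequence of data in $C_c^\infty(\R)$, tending to zero in $H^s(\R)$ for every $s$, whose solutions all blow up in finite time.
\end{theorem}

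These solutions stay uniformly small, so only the values of $f$ near the origin matter. By Theorem~\ref{th:lwp} the blowup is therefore a
wave breaking: the slope becomes unbounded. In the periodic case the focusing condition is not needed.

\begin{theorem}
\label{th:circle}
Assume that $\kappa\gamma\ne0$, $\sS\ne0$ and $\sF\ne0$. Let $\ell=2\pi\sqrt{j(j+1)}$, where $j$ is any sufficiently large integer, and let $s>3/2$.
For all small $\epsilon>0$, the ball $\{\|u_0\|_{H^s(\R/\ell\Z)}<\epsilon\}$ contains a nonempty open set on which
\[
T^*\le C\epsilon^{-2}\log(1/\epsilon),\qquad C=C(f,g,j,s).
\]
For equation~\eqref{rod} the condition $\sF\ne0$ can be dropped.
\end{theorem}

\begin{remark}[Application to the rod equation]
For~\eqref{rod} we find $\sS=3\gamma(\gamma-1)$ and $\sF=2(\gamma^2-3)$. This leads to the following statement.
\end{remark}

\begin{corollary}
\label{cor:rod}
Consider equation~\eqref{rod} with $\kappa\ne0$ and $\gamma\in\R$.
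\begin{enumerate}
\item If $|\gamma|>\sqrt3$, there are breaking data in $C_c^\infty(\R)$ that are arbitrarily small in every Sobolev norm.
\item The following property holds if and only if $\gamma\in\{0,1\}$: for every $\ell>0$ there are $s>3/2$ and $\epsilon>0$ such that all
data with $\|u_0\|_{H^s(\R/\ell\Z)}<\epsilon$ give global solutions.
\end{enumerate}
\end{corollary}

Only the ``if'' part of (2) is not contained in our theorems, and it is classical. For $\gamma=0$ all solutions are global.
For $\gamma=1$ and $u_0$ small in $H^3$, the function $u-u_{xx}+\kappa/2$ keeps its sign, whence $|u_x|\le|u+\kappa/2|$.

\begin{remark}[Application to water waves of moderate amplitude]
The free surface equation studied by Constantin and Lannes~\cite{CL09} reads, after scaling,
\[
u_t+u_x+6uu_x-6u^2u_x+12u^3u_x+u_{xxx}-u_{txx}+14uu_{xxx}+28u_xu_{xx}=0 .
\]
It is~\eqref{genrod} with $f(u)=-u-7u^2$ and $g(u)=2u+10u^2-2u^3+3u^4$. Here $\sS=672$ and $\sF=356$. Hence, in this model,
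arbitrarily small, smooth and localized disturbances of still water can break.
\end{remark}

Let us describe the mechanism behind Theorem~\ref{th:line}. Up to normalization, the dispersion relation is $\omega(k)=k/(1+k^2)$.
The group velocity vanishes at $k=1$ and at $k=\infty$. Thus a packet with carrier $k=1$ does not move away from the characteristics,
which carry the high frequencies. If $\sF>0$, the packet can be an envelope soliton, of amplitude $\delta$ and width $1/\delta$, and then it does not spread either.
Under the packet, the characteristics oscillate and drift with a mean velocity of order $\sS\delta^2$. We tune the speed of the packet
so that it equals this drift at a point of one flank. The characteristics then converge to that point, at an exponential rate $\lambda\sim\delta^3$.
The slope of a tiny ripple placed there grows like $e^{\lambda t}$, while its $H^1$-norm grows only like $e^{\lambda t/2}$.
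The ripple therefore breaks before it can disturb the packet.

The main difficulty is to exclude any faster instability. The direct energy estimate only bounds growth rates by $O(\delta)$, and the envelope
evolves at the rate $\delta^2$. Both are much larger than $\lambda$.

The closest earlier works are those of Maspero and Murgante~\cite{MM24}, on a fractional quasilinear Schr\"odinger equation, and of
Langella, Maspero, Murgante and Terracina~\cite{LMMT26}, on water waves with vorticity. They obtain a large but finite growth of high Sobolev norms
for small periodic data. The use in Theorem~\ref{th:circle} of two modes with equal frequencies, generating a transport field that changes sign, is an idea
found there. Those papers do not prove blowup and do not deal with the line.
Envelope solitons living for very long times were constructed for quasilinear wave equations in~\cite{GS05}.
Our linear analysis uses the classical Krein signature argument, and a conjugation identity from~\cite{CGNT, Mar22}.

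In Section~\ref{sec:crit} we prove a blowup criterion near an approximate time-periodic solution. We check its assumptions on the line in
Section~\ref{sec:line} and on the circle in Section~\ref{sec:circle}. The last section contains a further consequence and the cases that remain open.

\section{A blowup criterion near time-periodic waves}
\label{sec:crit}

We may add constants to $f$ and $g$, pass to a moving frame, dilate the time, and change $x$ into $-x$ or $u$ into $-u$.
These operations multiply $\sS$ and $\sF$ by a positive number. So we assume that
\[
f(0)=f'(0)=g(0)=0,\qquad\kappa=1,\qquad\gamma>0,
\]
and we put $a=(f+g)''(0)$, $a_3=(f+g)'''(0)$, $\gamma_3=f'''(0)$.
In a frame moving with a small speed $c$, the equation becomes
\begin{equation}
\label{eq}
\begin{gathered}
u_t-cu_x+\partial_xp*\cG(u)=0,\\
\cG(u)=f(u)+g(u)-\tfrac12f''(u)u_x^2-f'(u)u_{xx}.
\end{gathered}
\end{equation}
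The symbol of $\partial_xp*$ is $i\omega(k)$, where $\omega(k)=k/(1+k^2)$. The linear part of $\cG(u)$ is $u$.
For $u=\sum u_ke^{ikx}$, its quadratic part is $\frac12\sum T(k,k')u_ku_{k'}e^{i(k+k')x}$, with
\[
T(k,k')=a+\gamma(k^2+kk'+k'^2).
\]
Its cubic part is $\frac{a_3}6u^3-\frac{\gamma_3}2(uu_x^2+u^2u_{xx})$.
The linearization of~\eqref{eq} at a real function $U$ is
\begin{equation}
\label{lin}
w_t=L(t)w:=cw_x-\partial_xp*(w+\cB w),\qquad \cB w=Vw-(bw_x)_x,
\end{equation}
where
\[
b=f'(U),\qquad V=(f+g)'(U)-1-\tfrac12f'''(U)U_x^2-f''(U)U_{xx}.
\]
The operator $\cB$ is symmetric. Moreover $L=(c-b)\partial_x+L_0$, with $L_0$ bounded on every $H^s$.
We denote by $\mathcal U(t,t')$ the evolution operator of~\eqref{lin}.

In what follows $N$ is a large integer, and $\delta>0$ is small depending on $N$. The constants in $\lesssim$ and $O(\cdot)$ may depend on
$f$, $g$, $N$ and the spatial period, but not on $\delta$ or $t$. \emph{The exponents $C$ and $C_0$ in $\delta^{-C}$ and $\delta^{-C_0}$ never depend on $N$.}
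We write $\jap k=(1+k^2)^{1/2}$.

We shall construct $U=U_\delta$, $c=O(\delta^2)$ and $\lambda$, with $\delta^3\lesssim\lambda\lesssim\delta^2$, having three properties.

\begin{itemize}
\item[(H1)] $U$ is smooth and has period $\tau=2\pi/\Omega$ in time, with $\frac13\le\Omega\le\frac23$. For each $n$ we have
$\|\partial_x^nU\|_\infty\lesssim\delta$ and $\|U\|_{H^n}\lesssim\delta^{1/2}$. The residual $R=U_t-cU_x+\partial_xp*\cG(U)$ satisfies $\|R\|_{H^2}\lesssim\delta^N$.
\item[(H2)] There are $r>0$ and a smooth function $y(t,x)$ on $\R^2$, with $1\lesssim y_x\lesssim1$ and $|y_{xx}|\lesssim1$, such that
$v=y_t+(b-c)y_x$ and $\Lambda=v_x/y_x$ satisfy
\begin{gather*}
\Lambda\ge-1.1\lambda\ \text{ everywhere},\qquad \Lambda\le-0.9\lambda\ \text{ where }|y|\le r,\\
\mp v\gtrsim\lambda\ \text{ where }y=\pm r.
\end{gather*}
On the circle, $y_x$ is required to be periodic in $x$.
\item[(H3)] $\|\mathcal U(t,t')\|_{H^{1/2}\to H^{1/2}}\lesssim\delta^{-C_0}e^{\lambda(t-t')/2}$ for $t\ge t'$.
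\end{itemize}
Let $x_\delta$ be the zero of $y(0,\cdot)$.

\begin{proposition}
\label{prop:crit}
Assume {\rm(H1)--(H3)}. Set $n_1=C_0+7$ and $n_0=2n_1+4$, and let $N>24n_1$. If $\delta$ is small and $u_0\in H^s$, $s>3/2$, satisfies
\begin{equation}
\label{crit}
\|u_0-U(0)\|_{H^1}<\delta^N,\qquad u_0'(x_\delta)<U_x(0,x_\delta)-\delta^{N-n_0},
\end{equation}
then $T^*\le2N\lambda^{-1}\log(1/\delta)$.
\end{proposition}

\begin{proof}
The conditions~\eqref{crit} are open, so by Theorem~\ref{th:lwp} we can suppose $s\ge3$. Let $T_1=\frac54N\lambda^{-1}\log(1/\delta)$.
We can also suppose $T^*>T_1$. Put $w=u-U$. By energy conservation, $\|u\|_{H^1}+\|w\|_{H^1}\lesssim\delta^{1/2}$. In particular $f''(u)\ge\gamma/2$.

\emph{Step 1: the $H^1$ estimate.} Differentiating the equation gives
\begin{equation}
\label{ux}
u_{tx}+(f'(u)-c)u_{xx}=-\tfrac12f''(u)u_x^2+g(u)-P(u),
\end{equation}
where $P(u)=p*[g(u)+\frac12f''(u)u_x^2]$. We subtract the corresponding identity for $U$ and get
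\begin{equation}
\label{wx}
w_{tx}+(f'(u)-c)w_{xx}=-f''(u)U_xw_x-\tfrac12f''(u)w_x^2+E,
\end{equation}
with
\begin{multline*}
E=g(u)-g(U)-P(u)+P(U)-R_x\\-(f'(u)-f'(U))U_{xx}-\tfrac12(f''(u)-f''(U))U_x^2.
\end{multline*}
The only term of $E$ that is linear in $w_x$ is $-p*(f''(U)U_xw_x)$, and we can integrate it by parts. Hence
\begin{equation}
\label{E}
\|E\|_{L^2}\lesssim\|w\|_{L^2}+\|w\|_{H^1}^2+\delta^N,\qquad \|E\|_\infty\lesssim\|w\|_{H^1}+\delta^N.
\end{equation}
When we multiply~\eqref{wx} by $2w_x$, the cubic terms cancel:
\[
(w_x^2)_t+\bigl((f'(u)-c)w_x^2\bigr)_x=-f''(u)U_xw_x^2+2Ew_x .
\]
On the other hand, by the definition of $\Lambda$ and since $b_x=f''(U)U_x$,
\begin{equation}
\label{logy}
\bigl(\partial_t+(f'(u)-c)\partial_x\bigr)\log y_x=\Lambda-f''(u)U_x+O(\|w\|_\infty).
\end{equation}
We work on the largest interval $[0,T_2]\subset[0,T_1]$ where $\|w\|_{H^1}\le\delta^{2n_1}$. There $\|w\|_\infty=o(\lambda)$, and the last two identities give
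\begin{equation}
\label{high}
\frac{\dd}{\dd t}\int\frac{w_x^2}{y_x}\le1.2\lambda\int\frac{w_x^2}{y_x}+2\int\frac{Ew_x}{y_x}.
\end{equation}

To estimate $\|w\|_{L^2}$ we write $w_t=Lw+F$, where $\|F\|_{L^2}\lesssim\|w\|_{H^1}^2+\delta^N$ by~\eqref{genrod}.
Let $J$ be a Friedrichs mollifier at scale $1/K$, with $K=\delta^{-2n_1}$. The commutator $[J,b]$ is $O(K^{-1})$ from $L^2$ to $L^2$ and $O(1)$
from $L^2$ to $H^1$. By interpolation, and because $J-1$ is $O(K^{-1/2})$ from $H^1$ to $H^{1/2}$,
\[
\|(\partial_t-L)Jw\|_{H^{1/2}}\lesssim K^{-1/2}\|w\|_{H^1}+K^{1/2}\|F\|_{L^2}\lesssim\delta^{n_1}\|w\|_{H^1}+\delta^{N-n_1}.
\]
Let $Y=\sup_{[0,T_2]}e^{-2\lambda t/3}\|w(t)\|_{H^1}$. From Duhamel's formula, (H3) and $\|w-Jw\|_{L^2}\lesssim K^{-1}\|w\|_{H^1}$ we obtain
\[
e^{-2\lambda t/3}\|w(t)\|_{L^2}\lesssim\delta^{-C_0-3}\bigl(\delta^{n_1}Y+\delta^{N-n_1}\bigr).
\]
We insert this into~\eqref{E} and~\eqref{high}. As $0.6<2/3$, Gronwall's lemma yields
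$Y\lesssim\delta^{-C_0-6}(\delta^{n_1}Y+\delta^{N-n_1})=\delta Y+\delta^{N-2n_1+1}$. Therefore
\begin{equation}
\label{wH1}
\|w(t)\|_{H^1}\le\delta^{N-2n_1}e^{2\lambda t/3}.
\end{equation}
The right-hand side is at most $\delta^{N/6-2n_1}<\delta^{2n_1}$. Thus $T_2=T_1$.

\emph{Step 2: the slope along one characteristic.} Let $\dot q=f'(u(t,q))-c$, with $q(0)=x_\delta$.
Then $\frac{\dd}{\dd t}y(t,q)=v+o(\lambda)$. By (H2), $|y(t,q(t))|<r$ on $[0,T_1]$. Integrating~\eqref{logy}, we find
\[
\Gamma(t):=\exp\int_0^t\bigl(f''(u)U_x\bigr)(t',q(t'))\dd t'\lesssim e^{-0.85\lambda t}.
\]
By~\eqref{wx}, $\frac{\dd}{\dd t}[\Gamma w_x(t,q)]\le\Gamma\|E\|_\infty$. Using~\eqref{crit}, \eqref{E} and~\eqref{wH1} we get
\[
\Gamma(T_1)\,w_x(T_1,q(T_1))\le-\delta^{N-n_0}+O(\delta^{N-2n_1-3})\le-\delta^N .
\]
But $\Gamma(T_1)\lesssim\delta^{17N/16}$, so $u_x(T_1,q(T_1))\le-1$. Finally, \eqref{ux} and the conservation of energy give
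$\frac{\dd}{\dd t}u_x(t,q)\le-\frac\gamma4u_x^2+O(\delta^{1/2})$ on $[T_1,T^*)$. Hence $T^*\le T_1+8/\gamma$.
\end{proof}

\begin{remark}
\label{rem:data}
Condition~\eqref{crit} is compatible with smallness in any $H^s$. Take $\varphi\in C_c^\infty$ with $\varphi'(0)=-2$, let $h=\delta^{2n_0+2}$, and set
\[
u_0=U(0)+\delta^{N-n_0}h\,\varphi\bigl((x-x_\delta)/h\bigr).
\]
Then $\|u_0-U(0)\|_{H^s}\lesssim\delta^{N+1}h^{1-s}$ for $s\ge1$. So~\eqref{crit} holds. Since $n_0$ does not depend on $N$, we also have
$\|u_0-U(0)\|_{H^s}\le\delta$ if $N$ is large in terms of $s$.
\end{remark}

We end this section with two tools for proving (H3). We expand complex functions of period $\tau$ in time in the waves $e^{i(kx-l\Omega t)}$, $l\in\Z$,
and we identify functions of $(l,k)$ with Fourier multipliers. We denote by $\|\cdot\|_s$ the norm of $L^2(\R/\tau\Z,H^s)$, and by $\jap{\cdot,\cdot}$ the scalar product for $s=0$.
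For a complex number $z$,
\begin{gather*}
\cP_z:=z+\partial_t-L=m_z+i\omega\cB,\\
m_z(l,k)=z+i\bigl(\omega(k)-l\Omega-ck\bigr).
\end{gather*}
By (H1), $\|\cB w\|_{s-2}\lesssim\delta\|w\|_s$. We shall study the equation $\cP_zw=i\omega G$, that is,
\begin{equation}
\label{res}
(\sigma_z+\cB)w=G,\qquad\sigma_z(l,k)=\frac{m_z}{i\omega}=1-\frac{l\Omega+ck+iz}{\omega(k)}.
\end{equation}
It is always understood that $\re z\ge\lambda/2$, and that $w$, $w_t$ and $G$ have finite norms $\|\cdot\|_s$ for all $s$.
Then
\begin{equation}
\label{phi}
\phi:=\frac{w}{i\omega}=m_z^{-1}(G-\cB w)
\end{equation}
has finite norms as well. On the circle, $w$ has zero spatial mean, and \eqref{res}--\eqref{phi} concern the frequencies $k\ne0$ only.

\begin{lemma}
\label{lem:floq}
Assume {\rm(H1)}. Suppose that each $z_*$ with $0\le\re z_*\le1$ and $|\im z_*|\le\frac13$ has a neighbourhood, independent of $\delta$, in which the solutions of~\eqref{res} satisfy
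\begin{equation}
\label{goal}
\|w\|_{1/2}\lesssim\delta^{-C}\|G\|_{-1/2}
\end{equation}
for small $\delta$, with a fixed exponent $C$. Then {\rm(H3)} holds with $C_0=C+3$.
\end{lemma}

\begin{proof}
By compactness, \eqref{goal} is uniform for $\lambda/2\le\re z\le1$ and $|\im z|\le\Omega/2$.
Let $\cP_zw=F$ and $w^\flat=m_z^{-1}\mathbf 1_{|k|\le1}F$. Then $w-w^\flat$ solves~\eqref{res} with $G=(i\omega)^{-1}\mathbf 1_{|k|>1}F-\cB w^\flat$.
As $|m_z|\gtrsim\delta^3$, we get $\|w\|_{1/2}\lesssim\delta^{-C_0}\|\cP_zw\|_{1/2}$.

Let $\mathcal M=\mathcal U(\tau,0)$. For $\psi\in H^\infty$ put $\eta=e^{-z\tau}\mathcal M\psi-\psi$ and
\[
w(t)=e^{-zt}\,\mathcal U(t,0)\psi-\tfrac t\tau e^{-z(t-\tau)}\,\mathcal U(t,\tau)\eta,\qquad0\le t\le\tau.
\]
Then $w(0)=w(\tau)$, $\|\cP_zw\|_{1/2}\lesssim\|\eta\|_{H^{1/2}}$ and $\|\psi\|_{H^{1/2}}\lesssim\|w\|_{1/2}+\|\eta\|_{H^{1/2}}$. Thus
\[
\|\psi\|_{H^{1/2}}\lesssim\delta^{-C_0}\|(\mathcal M-\varsigma)\psi\|_{H^{1/2}}\qquad\text{for }e^{\lambda\tau/2}\le|\varsigma|\le e^\tau .
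\]
The usual energy estimate gives $\|\mathcal M\|\le1+O(\delta)<e^\tau$. A spectral value of maximal modulus is an approximate eigenvalue,
so the spectral radius of $\mathcal M$ is less than $e^{\lambda\tau/2}$. Cauchy's formula on $|\varsigma|=e^{\lambda\tau/2}$ now gives
$\|\mathcal M^n\|\lesssim\delta^{-C_0}e^{n\lambda\tau/2}$, and (H3) follows.
\end{proof}

For a set $\Sigma$ of frequencies $(l,k)$ we write $w_\Sigma=\mathbf 1_\Sigma w$. We call $|\jap{\cB w_{\Sigma^c},w_\Sigma}|$ the \emph{flux} of $\Sigma$.

\begin{lemma}
\label{lem:krein}
Assume that $|m_z|\gtrsim\jap k$ on $\Sigma\cap\{k<0\}$, or else on $\Sigma\cap\{k>0\}$. Then the solutions of~\eqref{res} satisfy
\[
\|w_\Sigma\|_{1/2}^2\lesssim\lambda^{-1}\bigl(\|G\|_{-1/2}\|w\|_{1/2}+|\jap{\cB w_{\Sigma^c},w_\Sigma}|\bigr)+\|G\|_{-1/2}^2+\delta^2\|w\|_{1/2}^2 .
\]
\end{lemma}

\begin{proof}
We pair~\eqref{res} with $w_\Sigma$ and take the imaginary part. Since $\cB$ is symmetric,
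\[
\re z\,\bigl|\jap{\omega^{-1}w_\Sigma,w_\Sigma}\bigr|\le|\jap{G,w_\Sigma}|+|\jap{\cB w_{\Sigma^c},w_\Sigma}|.
\]
By~\eqref{phi}, the part of $\Sigma$ on which we assumed $|m_z|\gtrsim\jap k$ contributes $O(\|G-\cB w\|_{-3/2}^2)$ to $\jap{|\omega|^{-1}w_\Sigma,w_\Sigma}$.
On the other part $\omega$ has a fixed sign. It remains to note that $|\omega|^{-1}\ge\jap k$.
\end{proof}

\section{The proof of Theorem~\ref{th:line}}
\label{sec:line}

Let $Q(X)=1/\cosh X$ and
\[
L_+=-\partial_X^2+1-6Q^2,\qquad L_-=-\partial_X^2+1-2Q^2 .
\]
We recall (see~\cite{Wei85}) that these are Fredholm operators of index zero from $H^2$ to $L^2$. Their kernels are spanned by $Q'$ and $Q$ respectively.
Moreover $L_+(Q+XQ')=-2Q$ and $L_-(XQ)=-2Q'$.

\subsection*{The wave packet and its drift}
We use two real parameters, $c_2$ and $\beta$, with $\beta$ close to $1$. We set
\begin{gather*}
c=\delta^2c_2,\qquad\Omega=\tfrac12+\tfrac14\beta\delta^2-c,\\
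\theta=x-\Omega t,\qquad X=\delta x,\qquad\Xi=-i\partial_X .
\end{gather*}
We look for a real formal solution of~\eqref{eq} of the form
\[
\sum_{n\ge1}\delta^nU_n,\qquad U_n=\sum_{|l|\le n}U_{n,l}(X)e^{il\theta},
\]
with Schwartz coefficients satisfying $U_{n,l}(-X)=\overline{U_{n,l}(X)}$. The last condition says that $U_n$ is even in $(\theta,X)$, a property that $\cG$ preserves.
It is enough to solve, for each harmonic $l$,
\begin{equation}
\label{formal}
\sigma_0(l,l+\delta\Xi)\,[U]_l+[\cG(U)-U]_l=0,
\end{equation}
where the symbol is expanded in powers of $\delta$. Its leading term is $1$ for $l=0$ and $(1-l^2)/2$ for $|l|\ge2$. For $l=1$,
\begin{equation}
\label{sig1}
\sigma_0(1,1+\delta\Xi)=-\tfrac12\delta^2\bigl[\Xi^2+\beta+\delta(4c_2\Xi-\Xi^3)+\cdots\bigr].
\end{equation}
For $l\ne\pm1$, the order $n$ of~\eqref{formal} determines $U_{n,l}$ from $U_1,\dots,U_{n-1}$. With $A=U_{1,1}$ we find $U_{1,0}=0$ and
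\begin{equation}
\label{slave}
U_{2,0}=-(a+\gamma)|A|^2,\qquad U_{2,2}=\tfrac13(a+3\gamma)A^2 .
\end{equation}
The first harmonic of $\cG(U)-U$ therefore starts with
\begin{equation}
\label{cubic}
\delta^3\bigl[\tfrac13(a+3\gamma)^2-(a+\gamma)^2+\tfrac12a_3+\gamma_3\bigr]|A|^2A=\delta^3\,\sF|A|^2A .
\end{equation}
So we need $-A''+\beta A-2\sF|A|^2A=0$. As $\sF>0$, we can take
\[
A(X)=\sqrt{\beta/\sF}\;Q(\sqrt\beta X).
\]
For $n\ge2$, the order $n+2$ of the first harmonic is the linearization of this equation, applied to $U_{n,1}$, with a known source $h_n$. For $\beta=1$ it reads
$L_+\re U_{n,1}+iL_-\im U_{n,1}=h_n$, and the other values of $\beta$ reduce to this one by scaling. Here $h_n$ is a Schwartz function with even real part and odd imaginary part.
Since $Q'$ is odd and $Q$ is even, there is a unique Schwartz solution with the same symmetry. It depends smoothly on $(\beta,c_2)$.

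We define $U=\sum_{n\le N}\delta^nU_n$. Then $(1-\partial_x^2)R$ is $\delta^{N+1}$ times a function of $(\theta,X)$ that is bounded in the Schwartz class,
together with its derivatives in $\beta$ and $c_2$. In particular (H1) holds.

The parameters provide two approximate generalized null vectors of $\cP_0$. View $U$ as a function of $(\theta,X,\beta,c_2)$ and set, at $\beta=1$,
\begin{equation}
\label{psi}
\begin{split}
\psi_1&=\delta^{-1}\partial_\beta U=\sF^{-1/2}(Q+XQ')\cos\theta+O(\delta),\\
\psi_2&=\delta^{-2}\partial_{c_2}U=4\sF^{-1/2}XQ\sin\theta+O(\delta).
\end{split}
\end{equation}
The remainders are in the Schwartz class. The second expansion holds because $c_2$ enters first through~\eqref{sig1}, which gives $\partial_{c_2}U_{2,1}=-2iXA$.
Now $\partial_t-c\partial_x=-(\frac12+\frac14\beta\delta^2)\partial_\theta-c_2\delta^3\partial_X$. Let us differentiate the definition of $R$ with respect to the four variables.
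Up to errors $O(\delta^N)$, the operator $\cP_0$ annihilates $\partial_\theta U$ and $\partial_XU$, and it maps $\partial_\beta U$ to $\frac14\delta^2\partial_\theta U$
and $\partial_{c_2}U$ to $\delta^3\partial_XU$. Hence
\begin{equation}
\label{jordan}
\|\cP_0^2\psi_1\|_0+\|\cP_0^2\psi_2\|_0\lesssim\delta^{N-2}.
\end{equation}

From now on $\beta=1$. Let $X_*$ be the point where $(\sS A^2)'$ attains its minimum $-\lambda_0$. Since $\sS\ne0$, we have $\lambda_0>0$. We choose
\[
c_2=\sS A(X_*)^2,\qquad\lambda=\lambda_0\delta^3 .
\]
To check (H2), let $y=x-X_*/\delta+\sum_{n=1}^3\delta^ny_n(\theta,X)$. The coefficient of $\delta^n$ in $v=y_t+(b-c)y_x$ is $-\frac12\partial_\theta y_n$ plus terms already known.
We choose $y_n$, with zero mean in $\theta$, so that this coefficient does not depend on $\theta$. This gives $y_1=4\gamma A\sin\theta$ and
\[
v=\delta^2v_2(X)+\delta^3v_3(X)+O(\delta^4)\quad\text{in }C^1,
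\]
where
\[
v_2=\gamma U_{2,0}+\gamma_3A^2+4\gamma^2A^2-c_2=\sS A^2-c_2 .
\]
Thus $\Lambda=\delta^3v_2'(X)+O(\delta^4)$, while $v_2(X_*)=0$ and $v_2'(X_*)=\min v_2'=-\lambda_0$. So (H2) holds with $r=r_0/\delta$, where $r_0$ is a small constant.

\subsection*{The linearized envelope equation}
For $B=(B_+,B_-)$ and a complex number $\zeta$, let
\[
(\cL_\zeta B)_\pm=(\Xi^2+1\pm i\zeta)B_\pm-2Q^2(2B_\pm+B_\mp).
\]
We also set $\rho(X)=\jap X^{-1}$.

\begin{lemma}
\label{lem:nls}
Let $B\in H^2(\R)$.
\begin{enumerate}
\item $\|B\|_{H^2}\lesssim\|\cL_0B\|_{L^2}+|\jap{B_++B_-,XQ}|+|\jap{B_+-B_-,Q+XQ'}|$.
\item Let $\zeta$ vary in a compact set not containing $0$, with $d=\re\zeta>0$. If $\cL_\zeta B=h+h'$, then
\begin{align*}
\|B\|_{H^2}&\lesssim d^{-1}\|h+h'\|_{L^2},\\
\|\rho B\|_{H^2}&\lesssim d^{-1/2}\|\rho^{-1}h\|_{L^2}+d^{-1}\|h'\|_{L^2}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
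Let $P_\pm=B_+\pm B_-$, and let $F_\pm$ be the sum and the difference of the components of $\cL_\zeta B$. Then
\begin{equation}
\label{PP}
L_+P_++i\zeta P_-=F_+,\qquad L_-P_-+i\zeta P_+=F_-.
\end{equation}
Part (1) follows, because $\jap{Q',XQ}\ne0$ and $\jap{Q,Q+XQ'}\ne0$.

For (2), let $D=Q\,\partial_X\,Q^{-1}$ and $H=1-\partial_X^2$. Then $D^*D=L_-$ and $DD^*=H$. We also have $DL_+D^*=D^*HD$, see~\cite{CGNT, Mar22}.
Indeed, both sides equal $\partial_X^4-\partial_X(2-4Q^2)\partial_X$ up to a multiplication operator, and both annihilate $Q$. Hence $D^2L_+L_-=H^2D^2$. From~\eqref{PP},
\begin{equation}
\label{fourth}
(L_+L_-+\zeta^2)P_-=L_+F_--i\zeta F_+,
\end{equation}
and so
\[
D^2P_-=(H^2+\zeta^2)^{-1}D^2(L_+F_--i\zeta F_+).
\]
Move all the derivatives on the right-hand side to the left of the coefficients. We are led to the multipliers $\Xi^n/((\Xi^2+1)^2+\zeta^2)$, $0\le n\le4$.
Since $\zeta$ stays away from $0$, each of them is a combination, with bounded coefficients, of $1$, $(\Xi^2+1\pm i\zeta)^{-1}$ and $\Xi(\Xi^2+1\pm i\zeta)^{-1}$.
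These fractions are $O(d^{-1})$. Their convolution kernels are $O(d^{-1/2})$ in $L^\infty$, as $|1\pm i\zeta|\ge d$.
Since $\rho\in L^2$, the norms $\|D^2P_-\|_{L^2}$ and $\|\rho D^2P_-\|_{L^2}$ obey the two bounds of the statement.

The operator $D$ has the right inverse $\psi\mapsto Q(X)\int_0^X\psi/Q$, whose kernel is bounded by $2e^{-|X-X'|}$. It gains one derivative, with or without the weight $\rho$.
This controls $P_-$ in $H^2$, modulo $\ker D^2=\mathrm{span}(Q,XQ)$. To control the two remaining coefficients we pair~\eqref{fourth} with $Q'$ and $Q+XQ'$,
which are annihilated by $L_-L_+$. We get $|\jap{P_-,Q'}|+|\jap{P_-,Q+XQ'}|\lesssim\|h+h'\|_{L^2}$, which is enough.
Finally, the second equation in~\eqref{PP} bounds $P_+$ in $L^2$, and then the first one bounds it in $H^2$, with or without the weight.
\end{proof}

\subsection*{Frequencies close to those of the packet}
Put $\xi=k-l$, so that $e^{i(kx-l\Omega t)}=e^{il\theta}e^{i\xi x}$. The packet lives near $\xi=0$.

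\begin{lemma}
\label{lem:window}
Let $N\ge12$. Let $w$ solve~\eqref{res} and have its spectrum in $\{|\xi|\le\frac14\}$. If $|z|$ is less than a small constant, then $\|w\|_1\lesssim\delta^{-C}\|G\|_{-1}$.
\end{lemma}

\begin{proof}
In this proof all norms are taken with respect to the measure $\dd X$. The norms $\|\cdot\|_s$ still count derivatives in $x$, whereas $H^2$ counts derivatives in $X$.
We denote by $\fg$ any quantity that is $O(\delta^{-C}\|G\|_{-1})$.

Write $w=\sum w_l(x)e^{il\theta}$ and $B_\pm=w_{\pm1}$. Let $w'$ and $\phi'$ be the parts of $w$ and $\phi$ with $l\ne\pm1$.
Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Since $B=\chi(\xi)B$, we have $\|\rho B\|_1\lesssim\|\rho B\|_0$.
The coefficients of $\cB$ are localized, so
\begin{equation}
\label{loc}
\|\rho^{-1}\cB w\|_{-1}\lesssim\delta\|\rho w\|_1 .
\end{equation}
Also $|m_z|\gtrsim\delta^3\jap k$ on the spectrum of $w$. By~\eqref{phi},
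\begin{equation}
\label{crude}
\|w\|_1+\|\phi\|_0\lesssim\delta^{-3}\|\rho w\|_1+\fg .
\end{equation}
If $\xi_1$ is not real, the kernel of $\chi(\xi)/(\xi-\xi_1)$ and its derivatives are bounded, uniformly in $\xi_1$. As $\int\rho(\delta x)^2\dd x=\pi/\delta$, we get
\begin{equation}
\label{pole}
\Bigl\|\rho\,\frac{\chi(\xi)}{\xi-\xi_1}\,h\Bigr\|_1\lesssim\delta^{-1}\|\rho^{-1}h\|_{-1}.
\end{equation}
Observe that $m_z$ has no real zero, because $\re z>0$.

\emph{Step 1: the harmonics $l\ne\pm1$.} For $|l|\ge2$ and $|\xi|\le\frac14$ we have $|m_z|\gtrsim\jap k$ and $|\sigma_z|\gtrsim\jap k^2$.
For $l=0$, the function $m_z$ is a small holomorphic perturbation of $i\omega(\xi)$ in the disc $|\xi|\le\frac12$. It has exactly one zero $\xi_1$ there, and $\xi_1=O(|z|)$.
So, for $|\xi|\le\frac14$,
\begin{equation}
\label{zero}
\begin{split}
\frac1{m_z}&=\frac{O(1)}{\xi-\xi_1}+O(1),\\
\frac1{\sigma_z}&=1-\frac{z-ic\xi}{m_z}=1+\frac{O(|z|)}{\xi-\xi_1}+O(|z|+\delta^2),
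\end{split}
\end{equation}
where the numerators $O(1)$ and $O(|z|)$ do not depend on $\xi$. By~\eqref{loc} and~\eqref{pole}, $\|\rho w'\|_1\lesssim(\delta+|z|)\|\rho w\|_1+\fg$ and
$\|\rho\phi'\|_0\lesssim\|\rho w\|_1+\fg$. For small $|z|$ this implies
\begin{equation}
\label{wprime}
\|\rho w'\|_1\lesssim(\delta+|z|)\|\rho B\|_0+\fg,\qquad\|\rho\phi'\|_0\lesssim\|\rho B\|_0+\fg .
\end{equation}
In view of~\eqref{crude}, it remains to prove that $\|\rho B\|_0\le\fg$.

\emph{Step 2: the range $|z|\ge M\delta^2$.} Here $M\ge1$ is a constant to be chosen. A direct computation gives, for $l=\pm1$,
\begin{equation}
\label{sigpm}
-2|k|\,\sigma_z(\pm1,k)=\xi^2+\bigl(1\pm\xi+\tfrac12\xi^2\bigr)\bigl(\delta^2\pm4c\xi\pm4iz\bigr).
\end{equation}
The right-hand side has exactly two zeros in the disc $|\xi|\le\frac12$. They equal the two square roots of $-(\delta^2\pm4iz)$ up to $O(|z|)$, so their distance is $\gtrsim|z|^{1/2}$.
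On $[-\frac14,\frac14]$, the function $1/\sigma_z$ is thus the sum of a bounded function and two simple poles with residues $O(|z|^{-1/2})$.

The part of $\cB$ of order $\delta$ changes $l$ by $\pm1$. Therefore, by~\eqref{wprime},
\[
\|\rho^{-1}(\cB w)_{\pm1}\|_{-1}\lesssim\delta^2\|\rho B\|_0+\delta\|\rho w'\|_1\lesssim\delta(\delta+|z|)\|\rho B\|_0+\fg .
\]
Now~\eqref{pole} gives
\[
\|\rho B\|_0\lesssim|z|^{-1/2}(\delta+|z|)\|\rho B\|_0+\fg\le\bigl(M^{-1/2}+|z|^{1/2}\bigr)\|\rho B\|_0+\fg,
\]
with a constant independent of $M$. We fix $M$ large. For small $|z|$ we obtain $\|\rho B\|_0\le\fg$.

\emph{Step 3: the reduced equation for $|z|\le M\delta^2$.} Write $z=\delta^2\zeta/4$. Then $|\zeta|\le4M$ and $d=\re\zeta\gtrsim\delta$.
Set $Y=\|B\|_{H^2}$ and $Z=\|\rho B\|_{H^2}$. An $x$-derivative falling on $A$ or $B$ produces a factor $\delta$. Using~\eqref{wprime}, we get
\[
(\cB w)_0=\delta(a+\gamma)A(B_++B_-)+e_0,\qquad(\cB w)_{\pm2}=\delta(a+3\gamma)AB_\pm+e_{\pm2},
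\]
with $\|\rho^{-1}e_l\|_{-1}\lesssim\delta^2Z+\fg$. For $l=\pm2$, the multiplier $\mathbf 1_{|\xi|\le1/4}/\sigma_z$ equals $-\frac23+O(\min(1,|\xi|)+\delta^2)$.
For $l=0$ it equals $1$, up to an error of the same kind and to the pole in~\eqref{zero}. By~\eqref{pole}, this pole has weighted norm $O(\delta)$. Hence
\[
w_0=-\delta(a+\gamma)A(B_++B_-)+\tilde e_0,\qquad w_{\pm2}=\tfrac23\delta(a+3\gamma)AB_\pm+\tilde e_{\pm2},
\]
with $\|\rho\tilde e_l\|_1\lesssim\delta^2Z+\fg$. The main terms are the linearization of~\eqref{slave} with respect to $(A,\bar A)$, in the direction $(B_+,B_-)$.
Since $\cB$ is the derivative of $\cG(U)-U$, the main term of $(\cB w)_{\pm1}$ is the linearization of~\eqref{cubic}. As $\sF A^2=Q^2$,
\[
(\cB w)_{\pm1}=\delta^2Q^2(2B_\pm+B_\mp)+e_{\pm1},\qquad\|\rho^{-1}e_{\pm1}\|_{-1}\lesssim\delta^3Z+\fg .
\]
We apply $-2\delta^{-2}|k|\chi(\xi)$ to the harmonics $\pm1$ of~\eqref{res}. In the variable $X$, the multiplier $|k|\chi(\xi)$ is the convolution with a Schwartz kernel
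of integral one and width $\delta$. So it preserves weighted norms, and changes $Q^2B$ by a term whose norm in $\rho L^2$ is $O(\delta Z)$.
Expanding~\eqref{sigpm} with $\xi=\delta\Xi$, we arrive at
\begin{equation}
\label{red}
\begin{gathered}
(\cL_\zeta B)_\pm\pm\delta(1+4c_2\pm i\zeta)\,\Xi B_\pm=h_\pm+h'_\pm,\\
\|\rho^{-1}h\|_{L^2}\lesssim\delta Z+\fg,\qquad\|h'\|_{L^2}\lesssim\delta^2Y+\fg .
\end{gathered}
\end{equation}

\emph{Step 4: the range $|\zeta|\le\zeta_0$.} Equation~\eqref{res} can be written $z\phi-\cP_0^*\phi=G$. Using it twice, we get for $n=1,2$
\[
z^2\jap{\phi,\psi_n}=\jap{\phi,\cP_0^2\psi_n}+\jap{G,\cP_0\psi_n}+z\jap{G,\psi_n}.
\]
By~\eqref{jordan}, \eqref{crude}, \eqref{wprime} and $|z|\gtrsim\delta^3$, we have $|\jap{\phi,\psi_n}|\lesssim\delta^{N-11}Y+\fg$.
By~\eqref{psi} and~\eqref{wprime}, the part $\phi'$ contributes $O(\delta Y)+\fg$ to this scalar product.
On the harmonics $\pm1$ we have $\phi_{\pm1}=(\mp2i+O(|\xi|))B_\pm$. Thus~\eqref{psi} yields
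\[
|\jap{B_+-B_-,Q+XQ'}|+|\jap{B_++B_-,XQ}|\lesssim\delta Y+\fg .
\]
By~\eqref{red} and Lemma~\ref{lem:nls}\,(1), $Y\lesssim(|\zeta|+\delta)Y+\fg$. We fix $\zeta_0$ small and conclude that $Y\le\fg$.

\emph{Step 5: the range $\zeta_0\le|\zeta|\le4M$.} Replace $B_\pm$ by $e^{i\alpha_\pm X}B_\pm$, where $2\alpha_\pm=\pm\delta\re(1+4c_2\pm i\zeta)$.
This changes $Y$ and $Z$ by bounded factors, and it removes the real part of the coefficient of $\Xi B_\pm$ in~\eqref{red}. The imaginary part is $O(\delta d)$.
The potential changes by $O(\delta|X|Q^2)$, which goes into $h$. Since $\delta^2\lesssim\delta d$, the new $B$ satisfies $\cL_\zeta B=h+h'$, with
\[
\|\rho^{-1}h\|_{L^2}\lesssim\delta Z+\fg,\qquad\|h'\|_{L^2}\lesssim\delta dY+\fg .
\]
By Lemma~\ref{lem:nls}\,(2) and $d\gtrsim\delta$,
\[
Y\lesssim Z+\delta Y+\fg,\qquad Z\lesssim\delta^{1/2}Z+\delta Y+\fg .
\]
Hence $Y\le\fg$ in this case too.
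\end{proof}

\subsection*{End of the proof}
We now prove~\eqref{goal} for $z$ near a given $z_*$ as in Lemma~\ref{lem:floq}. For $I\subset\R$ we write $w_I=\mathbf 1_I(\xi)w$. Let
\[
m_*(l,k)=z_*+i\bigl(\omega(k)-l/2\bigr).
\]
Then $|m_z-m_*|\lesssim|z-z_*|+\delta^2(|l|+|k|)$, and $m_*$ has finitely many zeros.

If $z_*=0$, the zeros are $(0,0)$ and $\pm(1,1)$, and all have $\xi=0$. In this case we set $I_0=[-\frac14,\frac14]$ and $I_\pm=\{\pm\xi>\frac14\}$.

If $z_*\ne0$, no zero has $k=0$ or $|k|=1$, because $z_*\notin\frac i2\Z$. We claim that \emph{two zeros with the same $\xi$ have wave numbers of the same sign}.
Otherwise there would be $k,k'>0$ with $k+k'=n\in\Z$ and $\omega(k)+\omega(k')=n/2$. The case $n=1$ is impossible, as $\omega(k)>k/2$ on $(0,1)$.
The case $n\ge2$ is impossible, as $\omega(k)<\frac12$ for $k\ne1$. By the claim, we can split $\R$ into two finite unions of intervals $I_+$ and $I_-$,
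bounded from below and from above respectively, so that each zero with $\pm k>0$ has its $\xi$ in the interior of $I_\pm$. We set $I_0=\emptyset$.

In both cases, $m_*$ has no zero on the closed sets $\{\xi\in\overline{I_\pm},\ \pm k\le0\}$. On these sets $\jap k\lesssim\jap l$, and $|m_*|\gtrsim|l|$ for large $l$.
So $|m_z|\gtrsim\jap k$ there, if $z$ is close to $z_*$ and $\delta$ is small. Thus Lemma~\ref{lem:krein} applies to $\{\xi\in I_\pm\}$.
For the same reason, $|\sigma_z|\gtrsim\jap k^2$ when $\xi$ lies in a fixed bounded open neighbourhood $\mathcal O$ of the endpoints of our intervals.

Let us estimate the fluxes. Put
\[
W=\|\jap\xi^{-2}w\|_1,\qquad\mathcal E=\|G\|_{-1/2}+\delta^N\|w\|_{1/2}.
\]
In the variables $(l,\xi)$, the functions $V$ and $b$ act by convolution, with kernels that are $O(\jap l^{-n}\jap{\xi/\delta}^{-n})$ for every $n$.
From $w_t=(c-b)w_x+(L_0-z)w+i\omega G$ we infer $\|l\jap\xi^{-2}w\|_0\lesssim\delta W+\|w\|_0+\|G\|_{-1}$. Since $|k|\le|l|+|\xi|$, this gives
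\[
W\lesssim\|w\|_0+\|G\|_{-1}.
\]
Next, let $\cB'$ be obtained by restricting the kernel of $\cB$ to a set of pairs with $|\xi-\xi'|\gtrsim\jap\xi+\jap{\xi'}$. By the decay of the kernels,
\begin{equation}
\label{remote}
\|\jap\xi^2\cB'w\|_{-1}\lesssim\delta^NW\lesssim\mathcal E .
\end{equation}
If $\mathcal O_1\Subset\mathcal O_2\subset\mathcal O$ are open, then~\eqref{res} and~\eqref{remote} give $\|w_{\mathcal O_1}\|_1\lesssim\mathcal E+\delta\|w_{\mathcal O_2}\|_1$.
We iterate this $N$ times, and we obtain $\|w_{\mathcal O_0}\|_1\lesssim\mathcal E$ for some neighbourhood $\mathcal O_0$ of the endpoints.

Let $I$ be one of $I_+$, $I_-$, $I_0$. The commutator $[\cB,\mathbf 1_I]$ only links points $\xi'$ and $\xi$ that are separated by an endpoint.
If $\xi'\notin\mathcal O_0$, such pairs are of the kind covered by~\eqref{remote}. Hence
\begin{equation}
\label{comm}
\|\jap\xi^2[\cB,\mathbf 1_I]w\|_{-1}\lesssim\mathcal E .
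\end{equation}
The flux of $\{\xi\in I\}$ equals $|\jap{[\cB,\mathbf 1_I]w,w_I}|$, and so it is $O(\mathcal EW)$. By Lemma~\ref{lem:krein} and Young's inequality,
\[
\|w_{I_\pm}\|_{1/2}\lesssim\delta^{-4}\|G\|_{-1/2}+\delta\|w\|_{1/2}.
\]
Moreover $w_{I_0}$ solves~\eqref{res} with the source $G_{I_0}+[\cB,\mathbf 1_{I_0}]w$. By~\eqref{comm} and Lemma~\ref{lem:window}, $\|w_{I_0}\|_1\lesssim\delta^{-C}\mathcal E$.
Adding these estimates gives~\eqref{goal} if $N\ge C+1$. By Lemma~\ref{lem:floq}, (H3) holds for all large $N$, with $C_0$ independent of $N$.

Given $s$, we now fix $N$ as in Proposition~\ref{prop:crit} and Remark~\ref{rem:data}. Condition~\eqref{crit} defines an open subset of $H^s(\R)$.
It contains a point of norm $O(\delta^{1/2})$, and on it $T^*\lesssim\delta^{-3}\log(1/\delta)$. Taking for $\delta$ a small multiple of $\epsilon^2$ proves
the first claim of Theorem~\ref{th:line}. The second claim follows from the density of $C_c^\infty(\R)$, letting $s\to\infty$ and $\epsilon\to0$. \qed

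\section{The proof of Theorem~\ref{th:circle}}
\label{sec:circle}

The wave numbers now belong to $\mu\Z$, with $\mu=1/\sqrt{j(j+1)}$. Let $k_1=j\mu$, $k_2=(j+1)\mu$ and $\nu=k_1+k_2$. Since $k_1k_2=1$,
\[
\omega(k_1)=\omega(k_2)=1/\nu=:\Omega_0\in(\tfrac13,\tfrac12),
\]
and $\omega<\Omega_0$ at all the other points of $\mu\Z$. The vectors $(1,k_1)$ and $(1,k_2)$ form a basis of the lattice $\Z\times\mu\Z$.
We denote by $\dist$ the $\ell^1$-distance in this basis.

\subsection*{The two-mode wave and its drift}
Fix $A_1,A_2>0$. We solve~\eqref{eq} formally with
\begin{gather*}
U=\sum_{n\ge1}\delta^nU_n,\qquad U_1=2A_1\cos(k_1x-\Omega t)+2A_2\cos(k_2x-\Omega t),\\
\Omega=\Omega_0+\sum_{n\ge2}\delta^n\Omega_n,\qquad c=\sum_{n\ge2}\delta^nc_n .
\end{gather*}
For $n\ge2$, $U_n$ is a real combination of the functions $\cos(kx-l\Omega t)$ with $\dist((l,k),0)\le n$, $k\ne0$ and $(l,k)\ne\pm(1,k_1),\pm(1,k_2)$.
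The components $k=0$ of~\eqref{eq} hold trivially. At the frequencies allowed in $U_n$ we have $1-l\Omega_0/\omega(k)\ne0$, so the order $n$ of the equation determines $U_n$.
At the frequencies $(1,k_1)$ and $(1,k_2)$, the order $n+1$ determines the real numbers $\Omega_n+c_nk_1$ and $\Omega_n+c_nk_2$, hence $\Omega_n$ and $c_n$.
Truncating the three series at order $N$ gives (H1).

Let $T_\pm=T(k_1,\pm k_2)=a+\gamma(\nu^2-2\pm1)$. The Fourier coefficients of $U_2$ at $(2,2k_m)$, $(2,\nu)$ and $(0,\mu)$ are respectively
\[
\frac{(a+3\gamma k_m^2)(1+k_m^2)}{6k_m^2}A_m^2,\qquad\frac{\nu^2T_+}{\nu^2+2}A_1A_2,\qquad-T_-A_1A_2 .
\]
The third order then reads, for $m=1,2$,
\begin{equation}
\label{shift}
\Omega_2+c_2k_m=\Omega_0\bigl(\alpha_{m1}A_1^2+\alpha_{m2}A_2^2\bigr),
\end{equation}
where $\alpha_{mm}=\alpha(k_m)$ and
\begin{align*}
\alpha(k)&=\frac{(a+3\gamma k^2)^2(1+k^2)}{6k^2}+\frac{a_3}2+\gamma_3k^2,\\
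\alpha_{12}=\alpha_{21}&=\frac{\nu^2T_+^2}{\nu^2+2}-T_-^2+a_3+\gamma_3(\nu^2-2).
\end{align*}

As on the line, we choose $\tilde y=x+\delta y_1+\delta^2y_2$, with $y_1$ and $y_2$ periodic in $x$ and $\Omega t$, such that
$\tilde y_t+(b-c)\tilde y_x=\delta^2v_2(x)+O(\delta^3)$ in $C^1$. Here $y_1=2\gamma\nu\sum_mA_m\sin(k_mx-\Omega t)$, and $v_2$ is the time average of
$\gamma U_2+\frac12\gamma_3U_1^2+\gamma U_1\partial_xy_1-c_2$. We have $-\gamma T_-+\gamma_3+\gamma^2\nu^2=\sS$. Computing $c_2$ from~\eqref{shift}, we find
\[
v_2(x)=2\sS A_1A_2\cos\mu x+D_1A_1^2+D_2A_2^2,
\]
with
\[
D_m=2\gamma^2\nu k_m+\gamma_3-(-1)^m\,\frac{\alpha(k_m)-\alpha_{12}}{\nu\mu}.
\]

We claim that, for large $j$, the amplitudes can be chosen so that $v_2$ changes sign. As $j\to\infty$ we have $\mu\to0$, $k_m\to1$ and $\alpha(k_m)-\alpha_{12}\to-\sF$.
If $\sF\ne0$, then $D_1D_2<0$ for large $j$, and we can arrange that $D_1A_1^2+D_2A_2^2=0$.
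There remains equation~\eqref{rod} with $\gamma^2=3$. There $v_2$ is homogeneous of degree two in $(a,\gamma)$, so we may compute with $a=3$ and $\gamma=\pm\sqrt3$.
We take $A_1=A_2=1$. Then
\[
D_1+D_2\to8\gamma^2-\tfrac12\alpha'(1)=\tfrac12(7\gamma^2-6\gamma+3)=12-3\gamma,
\]
and $0<12-3\gamma<18-6\gamma=2\sS$. This proves the claim.

From now on $j$, $A_1$ and $A_2$ are fixed. In the variable $\eta=\tan(\mu x/2)$, the equation $\dot x=v_2(x)$ becomes $\dot\eta=b_0+b_1\eta^2$, with $b_0b_1<0$.
A dilation of $\eta$ makes $b_1=-b_0$, which corresponds to a multiple of $\cos\mu x$. After a further translation, we obtain an increasing diffeomorphism $\Phi$ of the circle with
$\Phi'v_2=-\lambda_0\mu^{-1}\sin(\mu\Phi)$, for some $\lambda_0>0$. Let $y=\Phi(\tilde y)$ and $\lambda=\lambda_0\delta^2$. Then
$v=-\lambda\mu^{-1}\sin(\mu y)+O(\delta^3)$ in $C^1$, and (H2) holds with a small constant $r$.

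\subsection*{The linear estimate}
We prove~\eqref{goal} near a given $z_*$, writing $\|G\|=\|G\|_{-1/2}$ and $\|w\|=\|w\|_{1/2}$.
Let $\cR$ be the finite set of zeros of $z_*+i(\omega(k)-l\Omega_0)$ with $k\ne0$, and let $\cR_\pm=\cR\cap\{\pm k>0\}$.
A \emph{strip} will be a set $\{0<|k|\le K\}$ with $K$ independent of $\delta$. On a given strip, $1/\sigma_z$ is bounded outside $\cR$ when $z$ is close to $z_*$.
Only finitely many strips will be used.

For each $n$, Taylor's formula gives
\[
\cB=\delta\cB_1+\dots+\delta^{n-1}\cB_{n-1}+\delta^n\widetilde\cB_n .
\]
Here $\cB_m$ moves frequencies by a distance at most $m$, and $\cB_1$ by a distance exactly one. The coefficients of $\widetilde\cB_n$ are bounded with all their derivatives.
From $w=\sigma_z^{-1}(G-\cB w)$ we get by induction on $n$, in any given strip,
\begin{equation}
\label{far}
\|\mathbf 1_{|k|\le K,\ \dist(\cdot,\cR)\ge n}\,w\|_0\lesssim\|G\|+\delta^n\|w\| .
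\end{equation}
We shall split the frequencies into two sets $\Sigma_\pm\supset\cR_\pm$ that differ from $\{\pm k>0\}$ by finitely many points. Lemma~\ref{lem:krein} applies to both.
Since $\lambda=\lambda_0\delta^2$, estimate~\eqref{goal} follows as soon as their flux is
\begin{equation}
\label{flux}
O\bigl(\|G\|^2+\delta^{-2}\|G\|\|w\|+\delta^3\|w\|^2\bigr).
\end{equation}
The term $\delta^3\widetilde\cB_3$ contributes $O(\delta^3\|w\|^2)$, because a differential operator with smooth coefficients is smoothing between wave numbers of opposite signs.
The contributions of $\cB_1$ and $\cB_2$ only involve a strip.

\emph{The case $z_*\ne0$.} Let $(l,k)\in\cR_+$ and $(l',-k')\in\cR_-$. Then $\omega(k)+\omega(k')=(l-l')\Omega_0$, so $l-l'$ is $1$ or $2$.
If it were $2$, then $\omega(k)=\Omega_0$ and $z_*\in i\Omega_0\Z$, which is excluded. So $l-l'=1$, and the distance between the two points is odd.
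It is not $1$, since $\omega(k)+\omega(k')>\omega(k+k')$. Thus $\dist(\cR_+,\cR_-)\ge3$.

We put into $\Sigma_\pm$ the points at distance at most one from $\cR_\pm$, and we distribute the others according to the sign of $k$. For $P\in\Sigma_+$ and $P'\in\Sigma_-$ we then have
\[
\dist(P,\cR)+\dist(P,P')+\dist(P',\cR)\ge3 .
\]
This is clear if the first or the last term is at least $2$. Otherwise it is the triangle inequality. Together with~\eqref{far}, this proves~\eqref{flux}.

\emph{The case $z_*=0$.} Now $\cR=\{\pm(1,k_1),\pm(1,k_2)\}$. Let $B=(B_{m,\pm})\in\mathbb C^4$ be the corresponding coefficients of $w$, and let $\mathcal E=\|G\|+\delta^5\|w\|$.
Iterating the equation five times outside $\cR$, we obtain in any given strip
\begin{equation}
\label{strip}
w-w_\cR=-\delta\sigma_z^{-1}\cB_1w_\cR+O(\delta^2|B|+\mathcal E).
\end{equation}
We insert this into the four equations on $\cR$ and get
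\[
(z+\delta^2\mathcal N)B=O\bigl((\delta^3+\delta^2|z|)|B|+\mathcal E\bigr).
\]
The matrix $\mathcal N$ is the linearization of the third order amplitude equations, written for complex amplitudes.
As $(1,k_1)$ and $(1,k_2)$ are independent, their left-hand sides are
$i\bigl[\Omega_0\sum_n\alpha_{mn}|A_n|^2-\Omega_2-c_2k_m\bigr]A_m$ and the conjugate expressions. By~\eqref{shift},
\[
(\mathcal NB)_{m,\pm}=\pm i\Omega_0A_m\sum_n\alpha_{mn}A_n(B_{n,+}+B_{n,-}).
\]
Hence $\mathcal N^2=0$. Since $|z|\gtrsim\delta^2$, the inverse $z^{-1}-\delta^2z^{-2}\mathcal N$ is $O(1/|z|)$. We conclude that $|B|\lesssim\delta^{-2}\mathcal E$.
By~\eqref{strip}, the part of $w$ in a strip is $O(\delta^{-2}\|G\|+\delta^3\|w\|)$. This proves~\eqref{flux} with $\Sigma_\pm=\{\pm k>0\}$.

By Lemma~\ref{lem:floq}, (H3) holds. Here $\|U(0)\|_{H^s}\lesssim\delta$. So Proposition~\ref{prop:crit} and Remark~\ref{rem:data}, with $\delta$ a small multiple of $\epsilon$,
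prove Theorem~\ref{th:circle}. \qed

\section{Further consequences and conclusions}

Our theorems apply near any constant state $\bar u$, after replacing $f$ and $g$ by their translates. For Dai's original model we obtain the following.

\begin{corollary}
Consider~\eqref{rod} with $\kappa=0$, and let $\bar u\in\R$.
\begin{enumerate}
\item If $|\gamma|>\sqrt3$, there are breaking data in $\bar u+C_c^\infty(\R)$ that are arbitrarily close to $\bar u$ in every Sobolev norm.
\item If $\gamma\notin\{0,1\}$ and $j$ is large, then $\bar u$ is a limit in $C^\infty$ of breaking data of period $2\pi\sqrt{j(j+1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In a moving frame, $u-\bar u$ solves~\eqref{rod} with $\kappa=(3-\gamma)\bar u$. If this number is not zero, we apply Theorems~\ref{th:line} and~\ref{th:circle}.
If it is zero, we take a smooth bump whose slope is so large, compared with its $H^1$-norm, that~\eqref{ux} forces blowup. Then we use the scaling $u\mapsto\epsilon u(\epsilon t,x)$.
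\end{proof}

For $\bar u>0$ these data satisfy $u_0-u_0''>0$. So the sign condition that ensures global existence for the periodic Camassa--Holm equation fails to do so for every $\gamma\notin\{0,1\}$.
More generally, on the circles above, no open set of data with global solutions can contain a constant.

Two cases are left open. Theorem~\ref{th:line} needs an envelope soliton with zero group velocity, and it says nothing when $\sF\le0$.
For~\eqref{rod} on the line, this is the range $0<|\gamma|\le\sqrt3$, $\gamma\ne1$. Theorem~\ref{th:circle} needs two modes with the same frequency, and it does not cover all periods.

\end{document}
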